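\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Eu}{Eu}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\XC}{X_{\CC}}
\newcommand{\CRR}{\mathrm{Cr}_2(\RR)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[Odd order subgroups and real fixed points]{Odd order subgroups of the real
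plane Cremona group via real fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yasinsky's classification of subgroups of odd order in
the real plane Cremona group. One fixed point argument, valid for del Pezzo
surfaces of all degrees, replaces the study of real forms and of conjugacy
classes in the Weyl groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{real plane Cremona group} $\CRR$ consists of the birational self-maps
of $\PP^2_\RR$. A finite group of automorphisms of an $\RR$-rational surface
determines a conjugacy class of subgroups of $\CRR$. The group is called
\emph{linearizable} if this class contains a subgroup of $\PGL_3(\RR)$.

The method of Yu.~I.~Manin and V.~A.~Iskovskikh reduces the study of finite
subgroups of a plane Cremona group to that of actions on conic bundles and del
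Pezzo surfaces. Over $\CC$ this study was carried out by I.~V.~Dolgachev and
Iskovskikh \cite{di}, who also considered elements of prime order over perfect
fields \cite{di-perf}. Over $\RR$, E.~Yasinsky classified the subgroups of odd
order \cite{yas}, and later the groups acting minimally on del Pezzo surfaces
\cite{yas2}. For further results see \cite{cmyz} on involutions and \cite{boi}
on quartic del Pezzo surfaces.

Our purpose is to give a simpler proof of the two main theorems of \cite{yas}.

\begin{thm}[Yasinsky]\label{thm:A}
Let $G\subset\CRR$ be a finite group of odd order. Up to conjugation, $G$ acts
by automorphisms on an $\RR$-rational del Pezzo surface $X$ in such a way that
either
\begin{enumerate}
\item $\rk\Pic(X)^G=1$, or
\item $\rk\Pic(X)^G=2$, $X\cong\PP^1_\RR\times\PP^1_\RR$, and $G$ is a direct
product of at most two cyclic groups.
\end{enumerate}
\end{thm}

\begin{thm}[Yasinsky]\label{thm:B}
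Suppose that a group $G$ of odd order acts faithfully on an $\RR$-rational del
Pezzo surface $X$ with $\rk\Pic(X)^G=1$. Then we are in one of four cases:
\begin{itemize}
\item $K_X^2=9$, and $G\subset\PGL_3(\RR)$ is cyclic;
\item $K_X^2=8$, and $G$ is cyclic and linearizable;
\item $K_X^2=6$, and $G\cong(\ZZ/n\ZZ\times\ZZ/m\ZZ)\rtimes\ZZ/3\ZZ$ with
$n,m\geq1$ odd; here $G$ is linearizable exactly when $n=m=1$;
\item $K_X^2=5$, and $G\cong\ZZ/5\ZZ$ is linearizable.
\end{itemize}
Each of the four cases occurs.
\end{thm}

\begin{rem}
Every cyclic group of odd order occurs in degrees $9$ and $8$. In degree $6$ not
every pair $(n,m)$ is possible; Example \ref{ex:6} determines exactly which
groups occur.
\end{rem}

The main difficulty is to exclude $K_X^2\leq4$. In \cite{yas} this takes four
separate arguments, based on Carter's tables for the Weyl groups of types
$\mathrm D_5$, $\mathrm E_6$, $\mathrm E_7$, $\mathrm E_8$, on the
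classification of real forms, and on the projective models of the surfaces. We
use none of these. Our observation is that the trace of a nontrivial
automorphism of odd order on the \emph{real} Picard group is nonnegative, and is
zero precisely when all its fixed points are real. The traces average to $1$, so
if $\rk\Pic(X)>1$, then one of them is zero. The holomorphic Lefschetz formula
shows that the corresponding element has order $3$ or $5$, and that this order
divides both $K_X^2$ and $\rk\Pic(X)$. Only the degrees $5$ and $6$ survive. The
same element then provides the splitting in degree $6$ and the real fixed point
needed for linearization.

Several ingredients come from earlier work. Averaging traces on the complex
Picard group and computing them by the topological Lefschetz formula is a
standard device \cite{di,yas}. The way we find an element of trace zero imitates
the usual proof of Jordan's theorem on permutations without fixed points
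\cite{serre}. The holomorphic formula is used in a similar way for symplectic
automorphisms of K3 surfaces \cite{mukai} and for automorphisms of complex
rational surfaces \cite{zhang}. The reduction of conic bundles to Hirzebruch
surfaces follows \cite{di-perf,yas}, and the obstruction to linearization in
degree $6$ is that of \cite{yas}. The birational maps of Lemma \ref{lem:link}
are classical, and serve for linearization also in \cite{bebl,yas}.

Section \ref{sec:prelim} states the general results on which we rely, and
Section \ref{sec:cb} contains the proof of Theorem \ref{thm:A}. The fixed point
argument occupies Section \ref{sec:key}. Section \ref{sec:big} completes the
proof of Theorem \ref{thm:B}.

\section{Preliminaries}\label{sec:prelim}

From now on $G$ is a finite group of odd order, and $X$ is a smooth projective
real surface whose complexification $\XC$ is rational. Let $\sigma$ be the
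complex conjugation on $\XC$ and $\Gamma=\langle\sigma\rangle$. The group
$\Aut(X)$ consists of the automorphisms of $\XC$ commuting with $\sigma$. Points
and curves are taken on $\XC$ unless stated otherwise. We have
$\Pic(X)\subset\Pic(\XC)$ and $\Pic(X)\otimes\QQ=(\Pic(\XC)\otimes\QQ)^\Gamma$.
In particular,
\begin{equation}\label{eq:upper}
\rho(X):=\rk\Pic(X)\leq\rk\Pic(\XC)=10-K_X^2 .
\end{equation}

\subsection{Rational $G$-surfaces}

Let $G\subset\Aut(X)$. A $G\times\Gamma$-invariant set of pairwise disjoint
$(-1)$-curves can be contracted $G$-equivariantly over $\RR$. The surface $X$ is
\emph{$G$-minimal} if there is no such nonempty set.

\begin{thm}[{\cite[Theorem 5, Lemma 6]{di-perf}}]\label{thm:mmp}
Every finite subgroup $G\subset\CRR$ is conjugate to a group of automorphisms of
a $G$-minimal $\RR$-rational surface $X$. Such a surface either is a del Pezzo
surface with $\rk\Pic(X)^G=1$, or has a $G$-equivariant conic bundle structure
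over $\RR$.
\end{thm}

Let $Q\subset\PP^3_\RR$ be the quadric $x^2+y^2+z^2=w^2$. Its two rulings are
exchanged by $\sigma$, so $\rho(Q)=1$.

\begin{thm}[{Comessatti \cite{comm}, see also \cite[\S2]{blma}}]\label{thm:com}
Every smooth projective $\RR$-rational surface is obtained from $\PP^2_\RR$,
from $Q$, or from a Hirzebruch surface $\FF_e$ with $e\neq1$, by successively
blowing up real points and pairs of conjugate points.
\end{thm}

The number $K^2+2\rho$ equals $11$, $10$, $12$ for these three models, and does
not decrease under either kind of blow-up. Therefore
\begin{equation}\label{eq:lower}
K_X^2+2\rho(X)\geq10\qquad\text{if $X$ is $\RR$-rational.}
\end{equation}

\subsection{Fixed point formulas}

If $h$ is a diffeomorphism of finite order of a closed manifold $M$, the
topological Lefschetz formula (see e.g.\ \cite{brown}) gives the Euler
characteristic of its fixed locus:
\begin{equation}\label{eq:top}
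\Eu(M^h)=\sum_i(-1)^i\tr\big(h^*\mid H^i(M,\QQ)\big).
\end{equation}
If $g\in\Aut(\XC)$ has finite order and finitely many fixed points, the
holomorphic Lefschetz formula \cite[\S4]{ab} states that for every $j\in\ZZ$
\begin{equation}\label{eq:hol}
\sum_i(-1)^i\tr\big(g^*\mid H^i(\XC,jK_X)\big)
=\sum_{g(p)=p}\frac{(\det dg_p)^j}{\det(1-dg_p)} .
\end{equation}

An automorphism $g$ of finite order is linear in suitable local coordinates at
any fixed point $p$. Hence its fixed locus is a disjoint union of points and
smooth curves, and $dg_p$ has the same order as $g$.

\begin{lem}\label{lem:rot}
Let $g\in\Aut(X)$ have odd order $r>1$, and let $p$ be a real fixed point of
$g$. Then $dg_p$ has eigenvalues $\lambda_p,\overline\lambda_p$, where
$\lambda_p$ is a primitive $r$-th root of unity. In particular, $p$ is isolated
in $X(\CC)^g$.
\end{lem}
\begin{proof}
The real $2\times2$ matrix $dg_p$ has order $r>2$. So its eigenvalues are not
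both real, and hence are conjugate.
\end{proof}

\subsection{Two facts from group theory}

\begin{lem}\label{lem:cyclic}
Finite subgroups of odd order in $\PGL_2(\CC)$ and in $\PGL_3(\RR)$ are cyclic.
\end{lem}
\begin{proof}
Both $\PGL_2(\CC)$ and $\PGL_3(\RR)\cong\SL_3(\RR)$ have $\SO_3(\RR)$ as a
maximal compact subgroup. The noncyclic finite subgroups of $\SO_3(\RR)$ are the
dihedral groups, $\mathfrak A_4$, $\mathfrak S_4$ and $\mathfrak A_5$, all of
even order.
\end{proof}

\begin{lem}\label{lem:congr}
Let $r$ be a prime and $g$ an operator on a finite-dimensional complex vector
space $V$, with $g^r=1$ and $\tr g\in\ZZ$. Then $\tr g\equiv\dim V\pmod r$.
\end{lem}
\begin{proof}
The eigenvalues are powers of $\zeta=e^{2\pi i/r}$, so $\dim V-\tr g$ lies in
$(1-\zeta)\ZZ[\zeta]\cap\ZZ=r\ZZ$.
\end{proof}

\section{The conic bundle case}\label{sec:cb}

\begin{proof}[Proof of Theorem \ref{thm:A}]
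By Theorem \ref{thm:mmp} we may suppose that $G$ acts on a $G$-minimal
$\RR$-rational conic bundle $X$. The space $\Pic(\XC)\otimes\QQ$ is spanned by
$K_X$, the class $F$ of a fibre, and the components of the singular fibres.

Let $L+L'$ be a singular fibre. Some $h\in G\times\Gamma$ exchanges $L$ and
$L'$; otherwise the orbit of $L$ would contain at most one component of each
fibre, and could be contracted. The odd power $h^{|G|}$ also exchanges them, and
it lies in $\Gamma$. Thus $L+\sigma(L)\sim F$. Applying $1+\sigma$ to our
spanning set, we see that $\Pic(X)\otimes\QQ$ is spanned by $K_X$ and $F$. So
$G$ acts trivially on $\Pic(X)$.

If $X$ were the blow-up of a real point or of a conjugate pair, the exceptional
divisor $E$ would be irreducible over $\RR$ and would satisfy
$g(E)\cdot E=E^2<0$ for all $g\in G$. It would then be $G$-invariant, contrary
to minimality. Since $\rho(X)=2$, Theorem \ref{thm:com} gives $X\cong\FF_e$.

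Suppose that $e>0$. Then $G$ preserves the ruling $\pi\colon X\to\PP^1_\RR$ and
the negative section $C\cong\PP^1_\RR$. An element acting trivially on the base
fixes $C$ pointwise, and is trivial by Lemma \ref{lem:rot}. So $G$ acts
faithfully on the field $k=\RR(\PP^1)$. The functions on the generic fibre whose
only possible pole is a simple one at $C$ form a two-dimensional $k$-vector
space with a semilinear action of $G$. By Hilbert's Theorem 90, such a space is
spanned by invariant vectors, so it contains a $G$-invariant function
$y\notin k$. The map $(\pi,y)\colon X\dashrightarrow\PP^1_\RR\times\PP^1_\RR$ is
birational, and it is equivariant if $G$ acts trivially on the second factor.

We may therefore take $X=\PP^1_\RR\times\PP^1_\RR$. Having odd order, $G$
preserves both rulings, so $\rk\Pic(X)^G=2$ and
$G\subset\PGL_2(\RR)\times\PGL_2(\RR)$. Both projections of $G$ are cyclic by
Lemma \ref{lem:cyclic}. Hence $G$ is a subgroup of a product of two cyclic
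groups, and is itself such a product.
\end{proof}

\section{del Pezzo surfaces of arbitrary degree}\label{sec:key}

In this section $X$ is a real del Pezzo surface, $d=K_X^2$ and $\rho=\rho(X)$.
For $g\in\Aut(X)$ let $t(g)\in\ZZ$ be the trace of $g^*$ on the real Picard
group $\Pic(X)$.

\begin{lem}\label{lem:trace}
Let $g\in\Aut(X)$ be a nontrivial element of odd order. Then $t(g)\geq0$, with
equality if and only if all fixed points of $g$ in $X(\CC)$ are real.
\end{lem}
\begin{proof}
Identify $N=\Pic(\XC)\otimes\QQ$ with $H^2(X(\CC),\QQ)$. The diffeomorphism
$\sigma$ preserves the orientation of $X(\CC)$ and reverses the orientations of
complex curves. So it acts on $H^2$ as $-s$, where $s$ is the Galois involution
of $N$. Since $g$ has odd order, $g\sigma$ generates
$\langle g\rangle\times\Gamma$, and its fixed locus is $X(\RR)^g$. Formula
\eqref{eq:top} for $g$ and for $g\sigma$ reads
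\[
\Eu(X(\CC)^g)=2+\tr(g^*\mid N),\qquad \Eu(X(\RR)^g)=2-\tr(g^*s\mid N).
\]
Now $(1+s)/2$ is a projector onto $\Pic(X)\otimes\QQ$, and real fixed points are
isolated by Lemma \ref{lem:rot}. Subtracting, we get
\[
2t(g)=\Eu\big(X(\CC)^g\setminus X(\RR)\big).
\]
The set on the right is a disjoint union of points and smooth projective curves.
It suffices to show that these curves are rational, for then every component has
positive Euler characteristic.

Let $C$ be one of the curves. The map $g$ acts on its normal bundle by a root of
unity $\mu\neq1$ of odd order, and on the normal bundle of $\sigma(C)$ by
$\overline\mu\neq\mu$. So $C$ and $\sigma(C)$ are different components of the
fixed locus, and $C\cdot\sigma(C)=0$. As $C^2=\sigma(C)^2$, the Hodge index
theorem gives $C^2\leq0$. Since $-K_X$ is ample, $C^2+K_X\cdot C<0$, and $C$ is
rational by adjunction.
\end{proof}

\begin{prop}\label{prop:key}
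Let $G\subset\Aut(X)$ have odd order, and suppose that $\rk\Pic(X)^G=1<\rho$.
Then $G$ contains an element $g$ which has a real fixed point, satisfies
$t(g)=0$, and whose order $r$ is such that
\[
(r,d,\rho)=(5,5,5),\quad(3,6,3)\quad\text{or}\quad(3,3,3).
\]
\end{prop}
\begin{proof}
The average of $t$ over $G$ is $\rk\Pic(X)^G=1$, that is,
\[
\rho+\sum_{g\neq1}t(g)=|G|.
\]
The nontrivial elements come in pairs $g\neq g^{-1}$ with equal traces, so
$\rho$ is odd. Since $\rho>1$, the $|G|-1$ integers in the sum cannot all be
positive. By Lemma \ref{lem:trace} there is $g\neq1$ with $t(g)=0$, and all its
fixed points are real. Let $r$ be its order.

By Lemma \ref{lem:rot} the fixed points $p$ of $g$ are isolated, with
$\det dg_p=1$ and $\det(1-dg_p)=|1-\lambda_p|^2$. By Kodaira vanishing and
Riemann--Roch, $\mathcal O_X$ and $-K_X$ have no higher cohomology, and
$V=H^0(\XC,-K_X)$ has dimension $d+1$. So \eqref{eq:hol} for $j=0$ and $j=-1$
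gives
\begin{equation}\label{eq:main}
1=\sum_{g(p)=p}\frac1{|1-\lambda_p|^2}=\tr(g^*\mid V).
\end{equation}
In particular, a fixed point $p$ exists. All generators of $\langle g\rangle$
have the same fixed points, and hence trace $t=0$, so we may choose $g$ with
$\lambda_p=e^{2\pi i/r}$. The terms of the sum in \eqref{eq:main} are positive,
so $|1-e^{2\pi i/r}|\geq1$, which means that $r\leq6$. Thus $r$ is $3$ or $5$.

Apply Lemma \ref{lem:congr} twice. On $\Pic(X)\otimes\CC$ the trace is $0$, so
$r\mid\rho$. On $V$ the trace is $1$, so $r\mid d$. As $\rho$ is odd and
$d+\rho\leq10$ by \eqref{eq:upper}, only the three listed triples are possible.
\end{proof}

\begin{cor}\label{cor:cases}
Under the assumptions of Theorem \ref{thm:B}, one of the following holds:
\begin{enumerate}
\item $X\cong\PP^2_\RR$ or $X\cong Q$;
\item $d=6$, and $G$ contains an element $g$ of order $3$ with a real fixed
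point and with $t(g)=0$;
\item $d=5$, and $G$ contains an element of order $5$ with a real fixed point.
\end{enumerate}
\end{cor}
\begin{proof}
If $\rho=1$, use Theorem \ref{thm:com}. Otherwise use Proposition
\ref{prop:key}; the triple $(3,3,3)$ violates \eqref{eq:lower}.
\end{proof}

\begin{rem}
The triple $(3,3,3)$ is realized by the non-rational real cubic surfaces
exhibited in \cite[\S5.2]{yas}.
\end{rem}

\section{del Pezzo surfaces with $K_X^2\geq5$}\label{sec:big}

Let $X$ and $G$ be as in Theorem \ref{thm:B}, and $d=K_X^2$. It remains to go
through the cases of Corollary \ref{cor:cases}. For $d=5,6$ the surface $\XC$ is
the plane blown up at $9-d$ points, no three of them collinear. We use the
following classical facts about these two complex surfaces
\cite[\S\S8.4, 8.5]{cag}.

\begin{itemize}
\item[(a)] Each $(-1)$-curve meets at most three others.
\item[(b)] The conic bundle structures are given by the pencils of lines through
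the blown-up points and, for $d=5$, by the pencil of conics through all four.
So there are three for $d=6$ and five for $d=5$. Fibres of different structures
have intersection number $1$.
\item[(c)] For $d=6$, the surface is the closure in $(\PP^1_\CC)^3$ of the torus
$T=\{u_1u_2u_3=1\}$. Its Picard group is generated by the six $(-1)$-curves
$L_{ij}=\{u_i=0,\ u_j=\infty\}$, $i\neq j$. Its automorphism group is
$T\rtimes(\mathfrak S_3\times\ZZ/2\ZZ)$, where $\mathfrak S_3$ permutes the
coordinates and $\ZZ/2\ZZ$ inverts them.
\item[(d)] For $d=5$, the automorphism group is $\mathfrak S_5$, and it acts
faithfully on the Picard group.
\end{itemize}

\subsection{Projection from a real fixed point}

\begin{lem}\label{lem:link}
Suppose that $G$ fixes a real point $p\in X$. If $X\cong Q$ or $d=5$, then $X$
is $G$-birational over $\RR$ to $\PP^2_\RR$ with a regular action of $G$. If
$d=6$, the same holds with $Q$ in place of $\PP^2_\RR$.
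\end{lem}
\begin{proof}
First, $p$ lies on no $(-1)$-curve. For $Q$ this is clear. For $d=5,6$, suppose
that exactly $\nu>0$ such curves pass through $p$; then $\nu\leq4$ by (a). Their
sum $D$ is $G\times\Gamma$-invariant, so $D\equiv-aK_X$. Here $a$ is an integer,
being the intersection number of $D$ with any $(-1)$-curve. Then
$\nu=-K_X\cdot D=ad$, which is impossible as $0<\nu<d$.

Let $C_1,\dots,C_c$ be the fibres through $p$ of all the conic bundle structures
on $\XC$, so that $c=2,3,5$ for $d=8,6,5$ respectively. They are smooth, since
singular fibres consist of $(-1)$-curves. As $C_i^2=0$ and $C_i\cdot C_j=1$ for
$i\neq j$, their strict transforms on the blow-up of $p$ are disjoint
$(-1)$-curves. These form a $G\times\Gamma$-invariant set. Contracting it, we
obtain an $\RR$-rational $G$-surface $Z$ with $K_Z^2=d-1+c$.

For $d=8,5$ we get $K_Z^2=9$, so $Z\cong\PP^2_\RR$ by Theorem \ref{thm:com}. For
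$d=6$ we get $K_Z^2=8$. Then $\Pic(Z_\CC)$ has rank $2$, and $G$ acts on it
trivially, since it fixes $K_Z$ and has odd order. The blow-up raised the
invariant Picard rank to $2$ and the contraction lowered it, so
$\rho(Z)=\rk\Pic(Z)^G=1$. By Theorem \ref{thm:com}, $Z\cong Q$.
\end{proof}

\subsection{del Pezzo surfaces of degrees $9$ and $8$}

If $X\cong\PP^2_\RR$, then $G\subset\PGL_3(\RR)$ is cyclic by Lemma
\ref{lem:cyclic}. In particular, every linearizable group of odd order is
cyclic.

\begin{prop}\label{prop:8}
If $X\cong Q$, then $G$ is linearizable, and hence cyclic.
\end{prop}
\begin{proof}
Having odd order, $G$ preserves each ruling of $\XC$. It acts on the base of the
first ruling through a cyclic group (Lemma \ref{lem:cyclic}), so it preserves
some line $L$ of this ruling. The line $\sigma(L)$ is also $G$-invariant, and
belongs to the other ruling. Thus $L\cap\sigma(L)$ is a real fixed point, and
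Lemma \ref{lem:link} applies.
\end{proof}

\begin{ex}
The rotation through $2\pi/n$ in the coordinates $x,y$ is an automorphism of
order $n$ of $\PP^2_\RR$ and of $Q$. Both surfaces have $\rho=1$, so all cyclic
groups of odd order occur in both degrees.
\end{ex}

\subsection{del Pezzo surfaces of degree $6$}

\begin{prop}\label{prop:6}
Let $d=6$ and $A=G\cap T$. Then $G\cong A\rtimes\ZZ/3\ZZ$ and
$A\cong\ZZ/n\ZZ\times\ZZ/m\ZZ$ with $n,m$ odd. The group $G$ is linearizable if
and only if $A$ is trivial.
\end{prop}
\begin{proof}
The form of $A$ follows from $T\cong(\CC^*)^2$. By (c), $G/A$ is a subgroup of
odd order in $\mathfrak S_3\times\ZZ/2\ZZ$, so $|G/A|\leq3$. The connected group
$T$ acts trivially on $\Pic(\XC)$, so it does not contain the element $g$ of
Corollary \ref{cor:cases}(2). As $g$ has order $3$, we get
$G=A\rtimes\langle g\rangle$.

If $A$ is trivial, then $G=\langle g\rangle$ has a real fixed point, and is
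linearizable by Lemma \ref{lem:link} and Proposition \ref{prop:8}. Conversely,
let $G$ be linearizable, hence cyclic. Then $g$ centralizes $A$. Conjugation by
$g$ permutes the coordinates of $T$ cyclically, so $A$ consists of elements
$(u,u,u)$ with $u^3=1$. Thus the cyclic group $G$ has exponent $3$, and $A$ is
trivial.
\end{proof}

\begin{ex}\label{ex:6}
Give each factor of $(\PP^1_\CC)^3$ the real structure $u\mapsto1/\overline u$,
which makes it isomorphic to $\PP^1_\RR$. The closure of $T$ becomes a real
surface $X$, and the projection to the first two factors shows that $X$ is
$\RR$-rational. The cyclic permutation $\tau$ of the coordinates commutes with
$\sigma$, and so do all torsion elements of $T$. Since $\sigma(L_{ij})=L_{ji}$,
the group $\langle\tau\rangle\times\Gamma$ permutes the six curves $L_{ij}$
transitively. Hence, for every finite $\tau$-invariant subgroup $A\subset T$,
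the group $G=A\rtimes\langle\tau\rangle$ acts on $X$ with $\rk\Pic(X)^G=1$.

These subgroups are easy to list. Let $\omega=e^{2\pi i/3}$. The lattice
$\{a\in\ZZ^3:\sum a_i=0\}$ is isomorphic to $\ZZ[\omega]$, with $\tau$ acting as
$\omega$, so the torsion subgroup of $T$ is $\QQ(\omega)/\ZZ[\omega]$. As
$\ZZ[\omega]$ is a principal ideal domain, its finite submodules are
$\alpha^{-1}\ZZ[\omega]/\ZZ[\omega]$ with $0\neq\alpha\in\ZZ[\omega]$. Together
with Proposition \ref{prop:6}, this shows that the groups occurring in degree
$6$ are exactly
\[
\big(\ZZ[\omega]/(\alpha)\big)\rtimes\langle\omega\rangle,
\qquad|\alpha|^2\ \text{odd}.
\]
For instance, $\alpha=n$ gives the pair $(n,n)$ for every odd $n\geq1$, while
$(5,1)$ does not occur because $5$ is not a norm from $\ZZ[\omega]$.
\end{ex}

\subsection{del Pezzo surfaces of degree $5$}

\begin{prop}
If $d=5$, then $G\cong\ZZ/5\ZZ$ and $G$ is linearizable.
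\end{prop}
\begin{proof}
By (d) and Corollary \ref{cor:cases}(3), $|G|$ is $5$ or $15$. Groups of order
$15$ are cyclic and do not embed in $\mathfrak S_5$. So $G$ is generated by the
element of Corollary \ref{cor:cases}(3). It has a real fixed point, and Lemma
\ref{lem:link} applies.
\end{proof}

\begin{ex}
Let $X$ be the blow-up of $\PP^2_\RR$ at four real points, no three of them
collinear. Then $\sigma$ acts trivially on $\Pic(\XC)$. For $h\in\Aut(\XC)$, the
automorphisms $h$ and $\sigma h\sigma$ act in the same way on $\Pic(\XC)$, so
they coincide by (d). Thus $\Aut(X)\cong\mathfrak S_5$. An element of order $5$
acts nontrivially on $\Pic(X)\cong\ZZ^5$, so all four primitive fifth roots of
unity are among its eigenvalues. Its invariant sublattice therefore has
rank $1$.
\end{ex}

This completes the proof of Theorem \ref{thm:B}.

\end{document}
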